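\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\oo}{\mathcal{O}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{introdef}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
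\numberwithin{equation}{section}

\begin{document}

\title[Pairs of complexity zero via weights and exchanges]{Log Calabi--Yau pairs of complexity zero via weights and exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E05, 14J32; Secondary 14M25, 52B40.}

\begin{abstract}
In this article, we give a short proof of the theorem of Enwright and Figueroa that the boundary of a log Calabi--Yau pair of complexity zero is a convex combination of toric boundaries. Once the underlying variety is known to be toric, the proof needs one monomial valuation and one change of variables. The same method gives a direct construction of a crepant model on a generalized Bott tower.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed and has characteristic zero.

For a divisor $B$ on a normal projective variety $X$, let $|B|$ denote the sum of its coefficients, and let ${\rm WDiv}_{\rm alg}(X)$ denote the group of algebraic equivalence classes of Weil divisors. The number
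\[
c(X,B)=\dim X+\rank {\rm WDiv}_{\rm alg}(X)-|B|
\]
is called the \textit{complexity} of $(X,B)$. Shokurov conjectured that it detects toric varieties, and this was proved by Brown, McKernan, Svaldi and Zong. We need only the following part of their result.

\begin{introthm}[{\cite[Theorem 1.2, Corollary 1.3]{BMSZ18}}]\label{introthm:BMSZ}
Every log Calabi--Yau pair $(X,B)$ satisfies $c(X,B)\geq 0$, and $X$ is a toric variety if $c(X,B)<1$.
\end{introthm}

A toric variety may carry many torus actions, and each has its own \textit{toric boundary}, the complement of the open orbit. Toric boundaries and their rational convex combinations define log Calabi--Yau pairs of complexity zero. The main theorem of Enwright and Figueroa in~\cite{EF24} is the converse, and our purpose is to give a simpler proof of it.

\begin{introthm}[{\cite[Theorem 2]{EF24}}]\label{introthm:convex}
If $(X,B)$ is a log Calabi--Yau pair with $c(X,B)=0$, then
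\[
B=\lambda_1\Delta_1+\dots+\lambda_s\Delta_s
\]
for some toric boundaries $\Delta_1,\dots,\Delta_s$ on $X$ and some positive rational numbers $\lambda_1,\dots,\lambda_s$ adding up to one.
\end{introthm}

Mauri and Moraga~\cite{MM24} define the \textit{birational complexity} $c_{\rm bir}(X,B)$ as the infimum of the complexities of the crepant models of $(X,B)$. They prove that a log Calabi--Yau pair with $K_X+B\sim 0$ and $c_{\rm bir}(X,B)=0$ is crepant to projective space with its coordinate hyperplanes~\cite[Theorem 1.6]{MM24}. For pairs of higher index, Enwright and Figueroa replace projective space by the following varieties.

\begin{introdef}
A \textit{generalized Bott tower} is a variety obtained from $\Spec\kk$ in finitely many steps, each of which passes to the projectivization of a direct sum of line bundles.
\end{introdef}

Our method gives a short proof of this result as well.

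\begin{introthm}[{\cite[Theorem 3]{EF24}}]\label{introthm:bott}
Every log Calabi--Yau pair $(X,B)$ with $c_{\rm bir}(X,B)=0$ is crepant to a log Calabi--Yau pair $(Y,B_Y)$ such that $c(Y,B_Y)=0$ and $Y$ is a generalized Bott tower. In particular, $Y$ is smooth, projective and toric.
\end{introthm}

\subsection{Weights and exchanges}

The proof of Theorem~\ref{introthm:convex} in~\cite{EF24} is an induction on the number of toric boundaries between $\lfloor B\rfloor$ and $\lceil B\rceil$. A multiple of one of them is subtracted from $B$, until either a coefficient vanishes or a log canonical place obstructs further subtraction. In the second case, that place is extracted by means of the minimal model program, and~\cite{BMSZ18} is applied again on the new variety. The proof of Theorem~\ref{introthm:bott} in~\cite{EF24} uses, in addition, dlt modifications, relative minimal model programs, the canonical bundle formula and a study of singular fibers of extremal fibrations.

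Our proof of Theorem~\ref{introthm:convex} has no induction and never changes the pair $(X,B)$. If the theorem fails, then some linear function $w$ is larger on $B$ than on each toric boundary in a suitable finite set. Choose a boundary $\Delta$ in this set that maximizes $w$, and use the values of $w$ as weights for its Cox variables. No exchange of one component of $\Delta$ for a component of $B$ can increase $w$, and this forces the monomial valuation with these weights to have negative log discrepancy. For Theorem~\ref{introthm:bott}, the weights $1$ and $2$ show that the equations of the components of $B$ are in block triangular form. The tower is then written down one block at a time.

Like~\cite{EF24}, we take Theorem~\ref{introthm:BMSZ} as known. We apply it once in each proof, and only to learn that the variety is toric. Everything we prove about the boundary comes from standard toric geometry and Farkas' lemma, and no result of~\cite{EF24} is used.

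\subsection{Relation to earlier work}

Testing a linear function on a basis of maximal weight is Edmonds' way of describing matroid polytopes~\cite{Edm71}. We adapt it, with toric boundaries in the role of bases. For hyperplane arrangements in $\pp^n$, the link between log canonicity and matroid polytopes is well known; see~\cite{Ale08} and~\cite[Section 6.3]{dBP24}. Lemma~\ref{lem:weights} is a form of the usual bound on log canonical thresholds by weighted multiplicities~\cite[Proposition 8.13]{Kol97}. The automorphisms in Lemma~\ref{lem:exchange} are those of Demazure~\cite{Dem70}, in the coordinates of Cox~\cite{Cox95}.

Cox rings are used to study the complexity in~\cite{BMSZ18}, by Enwright, Li and Y\'a\~nez in~\cite{ELY25}, and by Moraga in~\cite{Mor26}. For klt Fano varieties of any complexity, Moraga writes each boundary of minimal complexity as a convex combination of boundaries of bounded index~\cite[Theorem 3.1]{Mor26}. His argument considers the equations of boundary components modulo the square of the maximal homogeneous ideal~\cite[Section 5]{Mor26}. Our choices of weights likewise isolate the linear terms of these equations.

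\section{Preliminaries}

In this section we fix terminology and list the toric facts that we use. The theorems are trivial for a point, so we assume that $\dim X\geq 1$.

\subsection{Log pairs}

We follow the conventions of~\cite{KM98}. A \textit{log pair} $(X,B)$ is a normal variety together with an effective $\qq$-divisor such that $K_X+B$ is $\qq$-Cartier. All our pairs are projective. For a proper birational morphism $p\colon W\to X$ with $W$ normal, the \textit{log pullback} $B_W$ is defined by $K_W+B_W=p^*(K_X+B)$. A prime divisor $E\subset W$ has \textit{log discrepancy} $a_E(X,B)=1-{\rm coeff}_E(B_W)$.

\begin{definition}
A log pair $(X,B)$ is \textit{log Calabi--Yau} if $K_X+B\equiv 0$ and all its log discrepancies are nonnegative. Two log pairs are \textit{crepant}, or \textit{crepant models} of each other, if they have the same log pullback to some common birational model.
\end{definition}

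Crepant pairs have the same log discrepancies, and a crepant model of a log Calabi--Yau pair is log Calabi--Yau.

\subsection{Toric geometry}

Our reference for this subsection and the next is~\cite{CLS11}.

\begin{definition}
A reduced divisor $\Delta$ on a normal projective variety $X$ is a \textit{toric boundary} if $X\setminus\Delta$ is a free orbit for the action of some algebraic torus on $X$.
\end{definition}

Let $\Delta$ be a toric boundary on $X$. We identify $X\setminus \Delta$ with the torus and write $M$ for its group of characters. The following facts are standard; see~\cite[Sections 4.1, 6.3, 8.2 and 11.4]{CLS11}.
\begin{enumerate}
\item[(T1)] The group $\Cl(X)$ is finitely generated of rank $|\Delta|-\dim X$. Numerically trivial Cartier divisors on $X$ are principal.
\item[(T2)] The pair $(X,\Delta)$ is log Calabi--Yau, and $K_X+\Delta\sim 0$. If $W\to X$ is given by a refinement of the fan, then the log pullback of $\Delta$ is the toric boundary of $W$.
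\item[(T3)] Each primitive $u\in{\rm Hom}(M,\zz)$ defines a prime divisor $E$ on such a model $W$, with $a_E(X,\Delta)=0$. The order along $E$ of a nonzero element of $\kk[M]$ is the least value of $u$ on the characters occurring in it.
\end{enumerate}
The algebraically trivial classes form a divisible subgroup of $\Cl(X)$, which is zero by (T1). Thus ${\rm WDiv}_{\rm alg}(X)=\Cl(X)$, and every log pair $(X,B)$ satisfies
\begin{equation}\label{eq:complexity}
c(X,B)=|\Delta|-|B|.
\end{equation}

\begin{remark}
An automorphism of $X$ preserving each component of $\Delta$ multiplies each character by a constant, so it is a translation by an element of the torus. Hence $\Aut^0(X,\Delta)$ is this torus, and $(X,\Delta)$ is a toric log Calabi--Yau pair in the terminology of~\cite{EF24}.
\end{remark}

\subsection{Cox coordinates}\label{subsec:cox}

Let $T_1,\dots,T_N$ be the components of $\Delta$. The \textit{Cox ring} is the polynomial ring $R=\kk[x_1,\dots,x_N]$, graded by $\Cl(X)$ with $\deg x_i=[T_i]$. We recall its basic properties from~\cite{Cox95} and~\cite[Sections 5.2 and 5.3]{CLS11}. They require neither that $X$ be $\qq$-factorial nor that $\Cl(X)$ be torsion-free.

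The group $M$ consists of the Laurent monomials of degree zero, and $R_{[D]}\cong H^0(X,\oo_X(D))$ for each Weil divisor $D$. Taking the divisor of zeros gives a bijection $f\mapsto Z(f)$ from nonzero homogeneous polynomials, up to scalars, to effective Weil divisors. We have $Z(x_i)=T_i$ and $Z(fg)=Z(f)+Z(g)$, and $\ddiv(f/g)=Z(f)-Z(g)$ when $f$ and $g$ have the same degree.

Fix an ample Cartier divisor $A$. The homomorphism
\[
\delta\colon\Cl(X)\to\zz,\qquad \delta([D])=D\cdot A^{\dim X-1},
\]
is positive on nonzero effective divisors. In particular, $1$ is the only monomial of $R$ of degree zero, and the equation of a prime divisor has no constant term.

\begin{lemma}\label{lem:aut}
Let $\sigma$ be a degree-preserving automorphism of the $\kk$-algebra $R$. Then some automorphism of $X$ carries $Z(f)$ to $Z(\sigma(f))$ for every nonzero homogeneous $f$.
\end{lemma}

\begin{proof}
We have $X=\Proj S$, where $S=\bigoplus_{e\geq 0}R_{e[A]}$ is the section ring of $A$. The ideal of $Z(f)$ in $S$ is $fR\cap S$, since $Z(h)\geq Z(f)$ exactly when $f$ divides $h$. Now $\sigma$ restricts to a graded automorphism of $S$ that maps $fR\cap S$ onto $\sigma(f)R\cap S$.
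\end{proof}

\begin{notation}\label{not:phi}
Let $(X,B)$ be a log Calabi--Yau pair, and let $\Delta$ be a toric boundary on $X$ with Cox ring $R$. We write $B=\sum_j b_jD_j$, where $b_j>0$ and the $D_j=Z(f_j)$ are distinct prime divisors, and we set
\[
\varphi=\frac{\prod_j f_j^{b_j}}{x_1\cdots x_N}.
\]
The divisor $B-\Delta$ is $\qq$-Cartier and numerically trivial by (T2). By (T1), there is an integer $m>0$ such that $mB$ is integral and $mB\sim m\Delta$. Thus $\varphi^m$ is a Laurent polynomial of degree zero, that is, an element of $\kk[M]$. Divisors and orders of $\varphi$ are understood as those of $\varphi^m$ divided by $m$, and likewise for similar expressions. With this convention,
\begin{equation}\label{eq:phi}
B=\Delta+\ddiv(\varphi).
\end{equation}
\end{notation}

\section{Toric boundary arrangements}

This section contains the proof of Theorem~\ref{introthm:convex}, which rests on two lemmas.

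\subsection{Two lemmas}

The first lemma is our only use of log canonicity after Theorem~\ref{introthm:BMSZ}.

\begin{lemma}\label{lem:weights}
In the setting of Notation~\ref{not:phi}, give each variable $x_i$ a weight $a_i\in\zz$. For a nonzero Laurent polynomial $f$, let $v(f)$ be the least weight of a monomial of $f$. Then
\[
\sum_j b_j\,v(f_j)\leq a_1+\dots+a_N.
\]
\end{lemma}

\begin{proof}
Since $v(fg)=v(f)+v(g)$, the claim is that $v(\varphi)\leq 0$. The weights define a homomorphism $u\colon M\to\zz$. If $u=0$, then $v(\varphi)=0$. Otherwise, by (T3), the restriction of $v$ to $\kk[M]$ is a positive multiple of $\ord_E$ for a divisor $E$ with $a_E(X,\Delta)=0$. Equation~\eqref{eq:phi} then gives
\[
0\leq a_E(X,B)=a_E(X,\Delta)-\ord_E(\varphi)=-\ord_E(\varphi).\qedhere
\]
\end{proof}

The second lemma produces new toric boundaries from a given one.

\begin{lemma}\label{lem:exchange}
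Let $\Delta=T_1+\dots+T_N$ be a toric boundary with Cox ring $R$, and let $f\in R$ be homogeneous. If $x_i$ is one of the monomials of $f$, then $\Delta-T_i+Z(f)$ is a toric boundary.
\end{lemma}

\begin{proof}
No other monomial of $f$ is divisible by $x_i$, as the quotient would be a nonconstant monomial of degree zero. So $f=cx_i+g$, where $c\in\kk^*$ and $g$ does not involve $x_i$. Sending $x_i$ to $f$ and fixing the other variables therefore defines a degree-preserving automorphism of $R$. By Lemma~\ref{lem:aut}, an automorphism of $X$ carries $\Delta=Z(x_1\cdots x_N)$ to $\Delta-T_i+Z(f)$.
\end{proof}

\subsection{A toric boundary of maximal weight}

We now combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{introthm:convex}]
By Theorem~\ref{introthm:BMSZ}, $X$ has a toric boundary. Let $\mathcal{P}$ consist of its components together with those of $B$. Let $\mathcal{T}$ be the set of all toric boundaries whose components lie in $\mathcal{P}$; it is finite and nonempty. By~\eqref{eq:complexity}, we have $|\Delta|=|B|$ for every $\Delta\in\mathcal{T}$.

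Suppose that $B$ is not a rational convex combination of elements of $\mathcal{T}$. By Farkas' lemma over $\qq$, there is a function $w\colon\mathcal{P}\to\zz$, extended linearly to divisors, such that
\begin{equation}\label{eq:separate}
w(B)>w(\Delta)\quad\text{for all }\Delta\in\mathcal{T}.
\end{equation}
Adding a constant to the values of $w$ on $\mathcal{P}$ preserves~\eqref{eq:separate}, because $|\Delta|=|B|$. After adding a large constant, we may assume that
\begin{equation}\label{eq:pinch}
0<\max_{\mathcal{P}}w\leq 2\min_{\mathcal{P}}w.
\end{equation}

Choose $\Delta=T_1+\dots+T_N\in\mathcal{T}$ with $w(\Delta)$ maximal. Use Notation~\ref{not:phi} for this $\Delta$, and give $x_i$ the weight $w(T_i)$. We claim that each monomial of $f_j$ has weight at least $w(D_j)$. As $f_j$ has no constant term, there are two cases.
\begin{enumerate}
\item The monomial is a single variable $x_i$. Then $\Delta-T_i+D_j\in\mathcal{T}$ by Lemma~\ref{lem:exchange}, so $w(T_i)\geq w(D_j)$ by the maximality of $w(\Delta)$.
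\item The monomial is a product of at least two variables, not necessarily distinct. Then its weight is at least $2\min_{\mathcal{P}}w\geq w(D_j)$ by~\eqref{eq:pinch}.
\end{enumerate}
Thus $v(f_j)\geq w(D_j)$ for all $j$, and Lemma~\ref{lem:weights} yields
\[
w(B)=\sum_j b_j\,w(D_j)\leq\sum_j b_j\,v(f_j)\leq\sum_{i=1}^N w(T_i)=w(\Delta).
\]
This contradicts~\eqref{eq:separate}.
\end{proof}

\section{Generalized Bott towers}

In this section we deduce Theorem~\ref{introthm:bott} from Lemma~\ref{lem:weights}. The argument is independent of Theorem~\ref{introthm:convex}.

\subsection{Triangular form of the equations}

We keep Notation~\ref{not:phi}. Let $\alpha_1,\dots,\alpha_k\in\Cl(X)$ be the distinct degrees of the variables, ordered so that $\delta(\alpha_1)\leq\dots\leq\delta(\alpha_k)$. We call the set of variables of degree $\alpha_t$ \textit{block $t$}, and we denote its size by $r_t$. Put $J_t=\{j\mid \deg f_j=\alpha_t\}$.

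\begin{lemma}\label{lem:triangular}
If $c(X,B)=0$, then the following hold:
\begin{enumerate}
\item Every index $j$ belongs to some $J_t$.
\item For $j\in J_t$, we have $f_j=\ell_j+g_j$, where $\ell_j$ is a nonzero linear form in block $t$ and each monomial of $g_j$ is a product of at least two variables from earlier blocks.
\item $\sum_{j\in J_t}b_j=r_t$ for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sum_jb_j=N$ by~\eqref{eq:complexity}. Give every variable the weight $1$. Then $v(f_j)\geq 1$ for all $j$, and Lemma~\ref{lem:weights} forces $v(f_j)=1$ for all $j$. So some variable is a monomial of $f_j$, which proves (1). If a monomial of degree $\alpha_t$ is a product of at least two variables, then each of them satisfies $\delta(\deg x_i)<\delta(\alpha_t)$ and so lies in an earlier block. This proves (2).

Next, give block $t$ the weight $2$ and the other variables the weight $1$. By (2), we have $v(f_j)\geq 2$ for $j\in J_t$. Lemma~\ref{lem:weights} gives $N+\sum_{j\in J_t}b_j\leq N+r_t$. Since $\sum_j b_j=N=\sum_t r_t$, equality holds for every $t$.
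\end{proof}

\subsection{Construction of the tower}

We keep the torus and the function $\varphi$ fixed, and change only the compactification.

\begin{proof}[Proof of Theorem~\ref{introthm:bott}]
If $m(K_X+B)$ is Cartier, then all log discrepancies of $(X,B)$ lie in $\frac1m\zz$, and hence so do the complexities of its crepant models. The infimum defining $c_{\rm bir}(X,B)$ is therefore attained, and we may assume that $c(X,B)=0$. By Theorem~\ref{introthm:BMSZ}, $X$ has a toric boundary $\Delta$, and we use the notation above.

Let $M_t\subset M$ be the group of Laurent monomials of degree zero in the first $t$ blocks. We have $\varphi=\varphi_1\cdots\varphi_k$, where
\[
\varphi_t=\prod_{j\in J_t}f_j^{b_j}\Big/\prod_{\deg x_i=\alpha_t}x_i.
\]
By Lemma~\ref{lem:triangular}, a power of $\varphi_t$ lies in $\kk[M_t]$. We construct toric generalized Bott towers $Y_t$, with character group $M_t$ and toric boundary $\Gamma_t$, such that
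\begin{equation}\label{eq:induction}
B_t:=\Gamma_t+\ddiv_{Y_t}(\varphi_1\cdots\varphi_t)\quad\text{satisfies}\quad B_t\geq 0\quad\text{and}\quad |B_t|=|\Gamma_t|.
\end{equation}
This suffices. Indeed, $M_k=M$, so a common refinement of the fans of $X$ and $Y_k$ gives a toric variety $W$ over both, with toric boundary $\Delta_W$. By (T2) and~\eqref{eq:phi}, both $B$ and $B_k$ have log pullback $\Delta_W+\ddiv_W(\varphi)$. Hence $(Y_k,B_k)$ is a crepant model of $(X,B)$, and its complexity is zero by~\eqref{eq:complexity}.

Set $Y_0=\Spec\kk$, and suppose that $Y_{t-1}$ has been constructed. Let $y_1,\dots,y_r$ be the variables of block $t$, where $r=r_t$. Below, $j$ ranges over $J_t$, so that $\sum_jb_j=r$.

\smallskip
\noindent\textit{Case 1: no Laurent monomial in the earlier blocks has degree $\alpha_t$.}
Then every $g_j$ is zero. The total exponent in $y_1,\dots,y_r$ is a homomorphism $M_t\to\zz$ with kernel $M_{t-1}\times\langle y_2/y_1,\dots,y_r/y_1\rangle$. So $M_t$ is the product of this kernel and a free abelian group of rank $\epsilon\in\{0,1\}$. Accordingly, we put
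\[
Y_t=Y_{t-1}\times\pp^{r-1}\times\pp^{\epsilon},
\]
with homogeneous coordinates $y_1,\dots,y_r$ on the middle factor. Here
\begin{equation}\label{eq:case1}
\varphi_t=\frac{\prod_j\ell_j(y_1,\dots,y_r)^{b_j}}{y_1\cdots y_r},
\end{equation}
which is constant if $r=1$.

\smallskip
\noindent\textit{Case 2: some Laurent monomial $\mu$ in the earlier blocks has degree $\alpha_t$.}
Put $z_i=y_i/\mu$ and $p_j=g_j/\mu$. Then $M_t=M_{t-1}\times\langle z_1,\dots,z_r\rangle$, and each $p_j\in\kk[M_{t-1}]$ is regular on the open torus of the smooth variety $Y_{t-1}$. Choose an invariant divisor $L$ on $Y_{t-1}$, for instance a large multiple of $\Gamma_{t-1}$, such that every $p_j$ is a section of $\oo(L)$. Let $Y_t$ be the bundle of lines in $\oo\oplus\oo(L)^{\oplus r}$, with fiber coordinates $[1:z_1:\dots:z_r]$ over the open torus.

On each invariant affine open set $U\subset Y_{t-1}$, the divisor $L$ is defined by a character $\chi$. Over $U$, the bundle is $U\times\pp^r$ with coordinates
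\[
[\xi_0:\xi_1:\dots:\xi_r]=[1:\chi z_1:\dots:\chi z_r].
\]
Since $\sum_jb_j=r$, multiplying all the $f_j$ and all the $y_i$ by $\chi/\mu$ does not change $\varphi_t$. Therefore
\begin{equation}\label{eq:case2}
\varphi_t=\frac{\prod_j\bigl(\ell_j(\xi_1,\dots,\xi_r)+\chi p_j\,\xi_0\bigr)^{b_j}}{\xi_1\cdots\xi_r}.
\end{equation}
The function $\chi p_j$ is regular on $U$, and $\ell_j$ is a nonzero form with constant coefficients. So each linear form in the numerator cuts out a hyperplane in every fiber, and thus defines a prime divisor on $Y_t$.

\smallskip
In both cases, $Y_t$ is a toric generalized Bott tower with character group $M_t$. The projection $\pi\colon Y_t\to Y_{t-1}$ is a locally trivial toric bundle. Hence $\pi^*$ takes prime divisors to prime divisors, and $\Gamma_t=\pi^*\Gamma_{t-1}+H$, where $H$ is the sum of the invariant prime divisors dominating $Y_{t-1}$. Formulas~\eqref{eq:case1} and~\eqref{eq:case2}, together with $\sum_jb_j=r$, show that $H+\ddiv(\varphi_t)\geq 0$ and $|\ddiv(\varphi_t)|=0$. It follows that
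\[
B_t=\pi^*B_{t-1}+H+\ddiv(\varphi_t)
\]
is effective and that $|B_t|=|B_{t-1}|+|H|=|\Gamma_{t-1}|+|H|=|\Gamma_t|$. This proves~\eqref{eq:induction}.
\end{proof}

\section{Examples and remarks}

Nothing in this section is needed for the proofs above.

\begin{example}
Let $X=\pp^n$. A log Calabi--Yau boundary $B$ of complexity zero has $\deg B=|B|=n+1$, so its components are hyperplanes. The toric boundaries are the sums of $n+1$ independent hyperplanes. Theorem~\ref{introthm:convex} thus says that the coefficient vector of $B$ lies in the base polytope of the matroid of the arrangement, and Lemma~\ref{lem:exchange} becomes the Steinitz exchange lemma.
\end{example}

\begin{example}
Let $X=\pp(1,1,d)$ with $d\geq 2$. The blocks are $\{x_1,x_2\}$ and $\{x_3\}$. By Lemma~\ref{lem:triangular}, a log Calabi--Yau boundary of complexity zero consists of rulings with total coefficient $2$ and curves $x_3+g_j(x_1,x_2)=0$ with total coefficient $1$. The first block falls under Case 1 and gives $Y_1=\pp^1$. The second falls under Case 2. Taking $\mu=x_1^d$ and $L=d\cdot\{x_1=0\}$, we obtain the Hirzebruch surface $Y_2=\mathbb{F}_d$.
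\end{example}

The triangular form also controls the denominators in Theorem~\ref{introthm:convex}. For this we use the following theorem of Horn~\cite{Hor55}, extended to matroids by Edmonds~\cite{Edm65}: a finite list of vectors can be split into $m$ linearly independent lists if every subspace $V$ contains at most $m\dim V$ of its entries.

\begin{proposition}
Let $(X,B)$ be a log Calabi--Yau pair with $c(X,B)=0$, and let $m$ be a positive integer such that $mB$ is integral. Then $mB$ is a sum of $m$ toric boundaries. In particular, $m(K_X+B)\sim 0$.
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:triangular}. Let $V$ be a space of linear forms in block $t$. We claim that $\sum_{\ell_j\in V}b_j\leq\dim V$. By Lemma~\ref{lem:aut}, we may make a linear change of variables in this block and assume that $V$ is spanned by variables. The claim is then Lemma~\ref{lem:weights}, with weight $2$ on these variables and weight $1$ on all others.

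For each $t$, list the forms $\ell_j$ with $j\in J_t$, repeating $\ell_j$ exactly $mb_j$ times. This list has $mr_t$ entries, so by the claim and Horn's theorem it splits into $m$ bases of the span of block $t$. For $1\leq i\leq m$, define $\sigma_i\colon R\to R$ by sending the variables of each block to the polynomials $f_j$ indexed by the $i$-th basis for that block. This substitution preserves degrees and is block triangular with invertible linear diagonal blocks, so it is an automorphism. By Lemma~\ref{lem:aut}, each $\Delta_i=Z(\sigma_i(x_1\cdots x_N))$ is a toric boundary, and $\Delta_1+\dots+\Delta_m=mB$ by construction.
\end{proof}

\end{document}
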